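\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\mM}{\mathcal M}
\newcommand{\mW}{\mathcal W}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mR}{\mathcal R}
\newcommand{\mE}{\mathcal E}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
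\newcommand{\fp}{\mathfrak p}
\newcommand{\pa}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\bu}{\bullet}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the $A_\infty$ relations for orientors on moduli of stable disk maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a relatively $Pin$ Lagrangian, orientable or not, Kedar and Solomon associate orientors on moduli spaces of stable disk maps that satisfy $A_\infty$ relations. We give a short proof of these relations. A $Pin$ structure splits the linearized problem into a trivial problem and a problem of rank one, and the latter is oriented by evaluation at boundary points. Compatibility with gluing comes from the identity $e^{\mu_1}e^{\mu_2}=e^{\mu_1+\mu_2}$ in the $Pin$ group. We also determine how Solomon's orientation must be normalized for the relations to hold with the stated sign.
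\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A holomorphic disk with boundary on a non-orientable Lagrangian $L\subset X$ can have odd Maslov index, and then the fibers of the evaluation maps on its moduli space have no preferred orientation. Kedar and Solomon~\cite{KS} replace orientations by morphisms of local systems $Q^\beta_{k,l}$, called orientors. Their main theorem expresses the boundary of such an orientor as a composition of two others. It is the source of the $A_\infty$ relations in their Fukaya algebra of $L$~\cite{KS2}.

This paper gives a short proof of that theorem. Let $e$ be an element of the $Pin$ group covering the reflection in the first coordinate. Along the boundary of a disk of Maslov index $\mu$, choose a $Pin$ frame that returns to its starting value multiplied by $e^\mu$. All vectors of the frame but the first close up, and they split a trivial summand off the linearized problem. What remains has rank one and is oriented by evaluation at $\mu$ boundary points. When two disks are glued, their frames concatenate and the evaluation map is block triangular, so the orientations glue with no sign. The orientors are then given by the single formula~\eqref{eq:Q}, and the theorem is checked on a generator.

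The argument treats both $Pin$ groups and all parities at once. It does not use the lemmas of orientor calculus, the theorem for orientable Lagrangians, the pinching off of spheres, or the monodromy of the determinant line. Its analytic input is standard Fredholm and gluing theory, which involves no signs.

\subsection{Previous developments}
For relatively spin Lagrangians, orientations and their boundary signs are due to Fukaya, Oh, Ohta and Ono~\cite[Chapter 8]{FOOO}; see also~\cite{ST,WW}. Solomon~\cite{Sol} extended the orientations to the relatively $Pin$ case, and Zernik~\cite{Zer} set up $A_\infty$ algebras that allow odd Maslov index. The proof in~\cite{KS} combines orientor calculus with a gluing lemma for Solomon's orientation, for whose proof it refers to similar arguments in~\cite{FOOO}. The closest complete treatment of this gluing problem that we know is by Chen and Zinger~\cite[Sections 7--10]{CZ}. They deduce the $Pin$ case from the rank one and relatively spin cases.

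Several of our ingredients come from earlier work. Describing a $Pin$ structure on a circle by its holonomy, and using simple connectivity to obtain uniqueness up to homotopy, follows~\cite[Section 2]{Sol}. Reduction to rank one and evaluation at boundary points appear in~\cite{Geo,CZ}. Concatenation of $Pin$ structures along paths is used in~\cite[Section 11]{Sei} and~\cite{Rez}. Our contribution is to take the holonomy condition $e^\mu$, with the integer $\mu$ rather than its parity, as the definition of the orientation.

\subsection{Orientors}
Fix a commutative ring $\A$. All local systems consist of graded $\A$-modules. For a submersion $g:M\to Y$ with fibers of dimension $d_g$, let $\mK_g$ be the orientation system of the fibers, placed in degree $-d_g$. Given local systems $A$ on $M$ and $B$ on $Y$, a \textbf{$g$-orientor} is a morphism
\[
G:A\to\mK_g\otimes g^*B
\]
of some degree $|G|$. Orientors have compositions $H\bu G$, extensions ${}^SG^T$ by local systems, boundaries $\pa G$, and pullbacks, which are marked by $\diamond$. The formulas are recalled in Section~\ref{sec:orientors}.

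\subsection{Orientors for moduli spaces of stable maps}
We work in the setting of~\cite[Section 4.2]{KS}. Thus $X\to\Omega$ is a symplectic fibration over a manifold with corners, with a tame vertical almost complex structure, and $L\subset X$ is an exact Lagrangian subfibration with connected fibers of dimension $n$. The vertical tangent bundle $T^vL$ has a relative $Pin^\pm$ structure $\fp$. Put $\delta=0$ for $Pin^+$ and $\delta=1$ for $Pin^-$. Let $\mL$ be the orientation system of $T^vL$, placed in degree $-1$, and let $\mR=\bigoplus_{r\in\Z}\mL^{r}$ be the sum of its tensor powers.

Let $\mM_{k+1,l}(\beta)$ be the moduli space of stable disk maps of degree $\beta$ into the fibers of $(X,L)$, with boundary marked points $z_0,\dots,z_k$ and $l$ interior marked points. Evaluation at $z_j$ is denoted $evb_j$, and $\mu(\beta)$ is the Maslov index. As in~\cite[Sections 4.2 and 5.3]{KS}, the linearized operators are assumed surjective, the moduli spaces smooth orbifolds with corners, and $evb_0$ a submersion.

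Let $k,l\geq0$, and fix
\[
k_1+k_2=k+1,\quad k_2\geq0,\quad 1\leq i\leq k_1,\quad I_1\sqcup I_2=\{1,\dots,l\},\quad \beta_1+\beta_2=\beta.
\]
We abbreviate $\mu=\mu(\beta)$, $\mu_1=\mu(\beta_1)$ and $\mu_2=\mu(\beta_2)$. Attaching the zeroth point of a second disk to the $i$th point of a first gives the gluing map
\[
\vartheta:\mM_{k_1+1,I_1}(\beta_1)\times_L\mM_{k_2+1,I_2}(\beta_2)\to\pa\mM_{k+1,l}(\beta).
\]
It is a diffeomorphism onto the closure of the corresponding locus of maps with two components. Let $p_2$ be the projection to the second factor. The following is Theorem~1 of~\cite{KS}.

\begin{thm}\label{thm:main}
The structure $\fp$ determines $evb_0$-orientors
\[
Q^\beta_{k,l}:\bigotimes_{j=1}^k evb_j^*\mR\to\mK_{evb_0}\otimes evb_0^*\mR
\]
of degree $2-k-2l$, which map each summand $\bigotimes_j evb_j^*\mL^{r_j}$ isomorphically onto $\mK_{evb_0}\otimes evb_0^*\mL^{\sum r_j-\mu}$. For every gluing map they satisfy
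\begin{equation}\label{eq:main}
\vartheta^\diamond\big(\pa Q^\beta_{k,l}\big)=(-1)^s\,Q^{\beta_1}_{k_1,I_1}\bu{}^{\mE_1}\!\Big((p_2/evb_i)^\diamond Q^{\beta_2}_{k_2,I_2}\Big)^{\mE_3},
\qquad s=i+ik_2+k+\delta\mu_1\mu_2.
\end{equation}
Here $\mE_1=\bigotimes_{0<j<i}evb_j^*\mR$ and $\mE_3=\bigotimes_{i<j\leq k_1}evb_j^*\mR$ are local systems on the first factor.
\end{thm}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The construction in~\cite{KS} starts from an isomorphism of $\mL^{\mu+1}$ with the orientation system of the linearized operator, taken from~\cite{Sol}. The next result, proved in Section~\ref{sec:comparison}, compares the two constructions.

\begin{prp}\label{prp:comparison}
The orientors of Theorem~\ref{thm:main} are those constructed in~\cite{KS}, when that isomorphism is normalized to be $(-1)^{\binom\mu2}$ times the one given by Solomon's orientation.
\end{prp}

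\begin{remark}\label{rem:sign}
Multiplying each $Q^\beta_{k,l}$ by $(-1)^{\binom\mu2}$ adds $\mu_1\mu_2$ to $s$. So we also obtain the relation for the orientors built from Solomon's orientation without this factor: it is~\eqref{eq:main} with $1-\delta$ in place of $\delta$. The factor is not mentioned in~\cite{KS}, but the stated value of $s$ requires it. The difference can be traced to the lemma on the boundary of $\mathcal J$ in~\cite[Section 6.3]{KS}. Its second equation is obtained from the first by moving the operator $\mathcal S^{\beta_1}$ past $\mathcal J^2$. Since $\mathcal J^2$ lowers the power of $\mL$ by $\mu_2$, this costs $(-1)^{\mu_1\mu_2}$. The issue is invisible unless both Maslov indices are odd.
\end{remark}

\subsection{Outline}
Section~\ref{sec:conventions} fixes conventions. Section~\ref{sec:linear} orients Cauchy--Riemann operators and shows that the orientations glue. Section~\ref{sec:moduli} defines the orientors and completes the proof of Theorem~\ref{thm:main}. The last two sections are not needed for that proof. Section~\ref{sec:comparison} proves Proposition~\ref{prp:comparison}, and Section~\ref{sec:further} derives the companion results of~\cite{KS} from the same formula.

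\section{Conventions}\label{sec:conventions}

\subsection{Orientation conventions}
An orientation of a vector space is a generator of its top exterior power, up to positive multiples. Orientations $o,o'$ of the two outer terms of a short exact sequence, taken in either order, give an orientation $o\we o'$ of the middle term. Complex vector spaces carry their complex orientations. The boundary orientation $\pa o$ is defined by $o=\nu\we\pa o$, with $\nu$ pointing outward. Relative orientations of a submersion are identified with orientations of its fibers by writing the base first.

\subsection{Operations on orientors}\label{sec:orientors}
Let $M\xrightarrow{g}Y\xrightarrow{h}Z$ be submersions, with orientors given locally by $G(a)=o_g\otimes b$ and $H(b)=o_h\otimes c$. Evaluated on elements, the definitions of~\cite[Section 3]{KS} read
\begin{align}
(H\bu G)(a)&=(-1)^{|H|d_g}\,(o_h\we o_g)\otimes c,\label{eq:comp}\\
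{}^SG^T(x\otimes a\otimes y)&=(-1)^{(|G|+d_g)|x|}\,o_g\otimes x\otimes b\otimes y,\label{eq:ext}\\
(\pa G)(a)&=(-1)^{d_g}\,\pa o_g\otimes b.\label{eq:bdry}
\end{align}
The first two signs are Koszul signs. For the third, $\pa G$ is defined as $(-1)^{|G|}G\bu\pa_g$, where $\pa_g$ has degree one and is $(-1)^{d_g}$ times the outward normal orientation. The factor $(-1)^{|G|}$ cancels the Koszul sign of this composition.

Pullbacks introduce no signs. Pullback along a local diffeomorphism, or around a fiber product square, keeps the orientation $o_g$ of the fiber. Indeed, the fiber product convention of~\cite{KS} gives $Y'\times_Y(Y\times V)=Y'\times V$ as oriented manifolds. If the fibers of $g$ are oriented by $o_g$, then $(g^\diamond H)(b)=(o_h\we o_g)\otimes c$.

\section{Cauchy--Riemann \texorpdfstring{$Pin$}{Pin} boundary problems}\label{sec:linear}

\subsection{Orientations of operators}
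Let $\Sigma$ be a disk with a base point $z_0\in\pa\Sigma$. Let $(E,F)$ be a bundle pair of Maslov index $\mu$, that is, a complex bundle over $\Sigma$ with a maximal totally real subbundle over $\pa\Sigma$. Let $D$ be a real linear Cauchy--Riemann operator on sections of $E$ with boundary values in $F$. Its restriction $D^0$ to sections vanishing at $z_0$ is Fredholm of index $\mu$~\cite[Appendix C]{MS}.

Choose a finite dimensional \emph{complex} space $W$ of $E$-valued $(0,1)$-forms that spans the cokernel of $D^0$, and put $N_W=(D^0)^{-1}(W)$. An \textbf{orientation of $D^0$} is an orientation of $N_W$. For $W\subset W'$ the quotient $N_{W'}/N_W\cong W'/W$ is complex, so this notion does not depend on $W$. If $D^0$ is onto, we take $W=0$ and write $N=\ker D^0$.

In a family the spaces $N_W$ locally form a vector bundle, so orientations can be carried along paths. The operators on $(E,F)$ form an affine space, so orienting one of them orients them all. On a trivial pair $(\C^b,\R^b)$ the operator $\bar\pa^0$ is invertible, so trivial summands may be added or removed.

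Now let $\Sigma_0=\Sigma^1\cup\Sigma^2$ consist of two disks joined at a boundary node. The base point of $\Sigma^1$ is a point $z_0$ other than the node, and the base point of $\Sigma^2$ is the node. A section over $\Sigma_0$ is a pair of sections that agree at the node. If $W_1,W_2$ are chosen as above on the two disks, restriction to $\Sigma^1$ gives an exact sequence
\begin{equation}\label{eq:ses}
0\to N_{W_2}\to N_{W_1\oplus W_2}\to N_{W_1}\to0.
\end{equation}
To see surjectivity, extend a section arbitrarily over $\Sigma^2$ and correct the extension by a section vanishing at the node. So orientations $\lambda_1,\lambda_2$ on the two disks give an orientation $\lambda_1\we\lambda_2$ on $\Sigma_0$.

A \textbf{smoothing} consists of the disks $\Sigma_\rho$, $\rho\geq0$, modeled near the node on $xy=-\rho$, a bundle pair on their union, and operators $D_\rho$. The operators depend continuously on $\rho$ away from the node, and near the node $D_\rho-\bar\pa$ is uniformly bounded in $L^p$ for some $p>2$. We use linear gluing in the following form; see~\cite[Section 7.1]{FOOO} and~\cite[Section 2]{WW}.

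\begin{fact}\label{fact:linear}
Choose $W_1,W_2$ with support away from the node. For small $\rho\geq0$, the space $W=W_1\oplus W_2$ spans the cokernel of $D^0_\rho$, and the spaces $N_W$ form a vector bundle over the values of $\rho$. The same holds with further compact parameters. Evaluation at a point away from the node is continuous on this bundle.
\end{fact}

The next proposition is the main step. Its proof occupies the rest of the section.

\begin{proposition}\label{prop:linear}
Suppose that $\mu\geq0$, and that $F$ has rank at least three and a $Pin^\pm$ structure $P$. Each orientation $\fo$ of $F_{z_0}$ determines an orientation $\lambda(\fo)$ of $D^0$, with the following properties.
\begin{enumerate}
\item\label{it:cont} It is invariant under isomorphisms and continuous in families.
\item\label{it:flip} $\lambda(-\fo)=(-1)^\mu\lambda(\fo)$.
\item\label{it:glue} Consider a smoothing with a $Pin^\pm$ structure, whose two disks have indices $\mu_1,\mu_2\geq0$. Let $\fo'$ be the counterclockwise transport of $\fo$ along $\pa\Sigma^1$ to the node. As $\rho\to0$, the orientation $\lambda(\fo)$ converges to $\lambda_1(\fo)\we\lambda_2(\fo')$.
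\end{enumerate}
\end{proposition}

\subsection{Adapted frames}
In this subsection and the next, $n\geq3$ denotes the rank of $F$. We view $P$ as a principal $Pin^\pm(n)$ bundle double covering the orthonormal frames of $F$. Let $e\in Pin^\pm(n)$ be the first Clifford generator. It covers the reflection in the first coordinate, and $e^2=(-1)^\delta$. Let $\gamma:[0,1]\to\pa\Sigma$ go once counterclockwise from $z_0$ to $z_0$.

\begin{definition}
An \textbf{adapted frame} for $\fo$ consists of two pieces of data. The first is a lift $\tau:[0,1]\to P$ of $\gamma$ such that the underlying frame $(v_1,\dots,v_n)$ starts with orientation $\fo$ and
\begin{equation}\label{eq:holonomy}
\tau(1)=\tau(0)\,e^\mu.
\end{equation}
By~\eqref{eq:holonomy}, the vectors $v_2,\dots,v_n$ close up to sections of $F$. The second is an extension of these sections to sections of $E$ over $\Sigma$ that are everywhere linearly independent over $\C$.
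\end{definition}

We smooth continuous sections by small perturbations without further mention.

\begin{lemma}\label{lem:frames}
Adapted frames for $\fo$ exist, with any prescribed $\tau(0)$ of orientation $\fo$. Any two are homotopic through adapted frames.
\end{lemma}

\begin{proof}
Trivialize $\gamma^*P$, so that lifts of $\gamma$ become paths in $Pin^\pm(n)$. This group has two components, and both are simply connected. The bundle $F$ is orientable exactly when $\mu$ is even, so the end point required by~\eqref{eq:holonomy} lies in the component of the starting point. Hence $\tau$ exists, and for given $\tau(0)$ it is unique up to homotopy. Moreover, $\tau(0)$ can be moved anywhere in its component, with $\tau(1)$ following it.

The bundle $E$ is trivial, and the space of independent $(n-1)$-tuples in $\C^n$ is homotopy equivalent to $SU(n)$. Since $\pi_1(SU(n))=0$, the sections $v_2,\dots,v_n$ extend over $\Sigma$. Since $\pi_2(SU(n))=0$, a homotopy between the boundary values of two extensions extends to a homotopy between the extensions.
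\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}
Choose an adapted frame, and let $(E',F')$ be the quotient of $(E,F)$ by the span of $v_2,\dots,v_n$. It has rank one and index $\mu$, and $v_1$ orients $F'$ over $\pa\Sigma\setminus z_0$. Choose a splitting
\[
(E,F)\cong(E',F')\oplus(\C^{n-1},\R^{n-1})
\]
and a holomorphic structure $D'$ on $E'$. Deforming $D$ linearly to $D'\oplus\bar\pa$, it remains to orient $(D')^0$.

Identify $\Sigma\setminus z_0$ with the closed upper half plane. A holomorphic pair of rank one and index $\mu$ is isomorphic to half of $\mathcal O(\mu)\to\C P^1$ with its standard real structure. So $N=\ker(D')^0$ is the space of real polynomials of degree less than $\mu$. Its dimension equals the index, so $(D')^0$ is onto. For real points $y_1<\dots<y_\mu$, evaluation is an isomorphism
\begin{equation}\label{eq:eval}
N\to F'_{y_1}\oplus\dots\oplus F'_{y_\mu}.
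\end{equation}
Orient each summand by $v_1$, and let $\lambda(\fo)$ be the resulting orientation.

The adapted frames form a connected space by Lemma~\ref{lem:frames}, and each of the other choices ranges over a convex set. So $\lambda(\fo)$ does not depend on the choices. They can be transported by isomorphisms and extended to nearby members of a family, which proves~\ref{it:cont}.

Since $e$ commutes with $e^\mu$, the path $\tau e$ is adapted for $-\fo$. It has the same $v_2,\dots,v_n$ and the opposite $v_1$. So it reverses each of the $\mu$ summands in~\eqref{eq:eval}, which proves~\ref{it:flip}.

For~\ref{it:glue}, choose an adapted frame $\tau_1$ for $\fo$ on $\Sigma^1$, and let $t$ be the time at which it reaches the node. By Lemma~\ref{lem:frames}, there is an adapted frame $\tau_2$ for $\fo'$ on $\Sigma^2$ with $\tau_2(0)=\tau_1(t)$. Let $\tau$ be the concatenation of the three paths
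\[
\tau_1|_{[0,t]},\qquad \tau_2,\qquad \tau_1|_{[t,1]}\cdot e^{\mu_2}.
\]
It is continuous because $\tau_2(1)=\tau_1(t)e^{\mu_2}$, and it ends at
\[
\tau_1(0)\,e^{\mu_1}e^{\mu_2}=\tau(0)\,e^\mu.
\]
Multiplication by $e$ does not change $v_2,\dots,v_n$, so these are the sections already chosen on the two disks. Up to isomorphism, $(E,F,P)$ on $\Sigma_\rho$ is pulled back from $\Sigma_0$ by a map collapsing an arc to the node. Pulling back $\tau$ and $v_2,\dots,v_n$ thus gives adapted frames on $\Sigma_\rho$, and a splitting of the whole family. Deform the operators linearly to split ones. By Fact~\ref{fact:linear} and the continuity of~\eqref{eq:ses}, it suffices to prove the claim for $(E',F')$.

Place $y_1,\dots,y_{\mu_1}$ on the arc of $\pa\Sigma^1$ from $z_0$ to the node, and the other $\mu_2$ points on $\pa\Sigma^2$ away from the node. They occur in this order on $\pa\Sigma_\rho$, and at these points $\tau$ agrees with $\tau_1$ and $\tau_2$, respectively. At $\rho=0$, the sections in the first term of~\eqref{eq:ses} vanish on $\Sigma^1$. So the map~\eqref{eq:eval} is block triangular, and its diagonal blocks are the maps that define $\lambda_1(\fo)$ and $\lambda_2(\fo')$. It is therefore an isomorphism inducing $\lambda_1(\fo)\we\lambda_2(\fo')$. For $\rho>0$ it induces $\lambda(\fo)$, and it is continuous in $\rho$ by Fact~\ref{fact:linear}.\qed

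\section{Orientors and the gluing map}\label{sec:moduli}

\subsection{Moduli of disks}\label{sec:disks}
For $k+2l\geq2$, let $\mW_{k+1,l}$ be the moduli space of stable marked disks. Its dimension has the parity of $k$. Its smooth disks form the quotient of an open subset of $(S^1)^{k+1}\times(D^2)^l$ by $\mathrm{Aut}(D^2)$. Orient the Lie algebra $\fg$ of this group by evaluating vector fields at three boundary points in counterclockwise order. Define the orientation $\phi=\phi_{k+1,l}$ of $\mW_{k+1,l}$ by requiring $\phi\we\fg$ to be the product orientation.

For $k\geq0$, put $z_0=\infty$ in the upper half plane. The other marked points range over an open set $C\subset\R^k\times\C^l$, with standard orientation $\chi$. The stabilizer of $z_0$ is the affine group. Orient its Lie algebra $\fa$ by the basis (translation, dilation). Evaluation of this basis at $x_1<x_2$ has determinant $x_2-x_1>0$, so $\fg=\pa_{z_0}\we\fa$. Hence
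\begin{equation}\label{eq:phi}
\chi=(-1)^k\,\phi\we\fa.
\end{equation}
The following lemma is well known; compare~\cite[Proposition 8.3.3]{FOOO} and~\cite[Proposition 2.8]{ST}. Subscripts $1,2$ refer to the two disks.

\begin{lemma}\label{lem:disks}
On the boundary component $\mW_{k_1+1,I_1}\times\mW_{k_2+1,I_2}$, glued at the $i$th point,
\[
\pa\phi=(-1)^{i+ik_2+k_1k_2}\,\phi_1\we\phi_2.
\]
\end{lemma}

\begin{proof}
Let $S\subset C_2$ be a local slice for the affine group. Disks near the boundary are obtained from $x\in C_1$, $y\in S$ and a small $\rho>0$ by replacing the point $x_i$ with the configuration $x_i+\rho y$. By~\eqref{eq:phi}, we have $\chi_2=(-1)^{k_2}\pa_{x_i}\we\pa_\rho\we\phi_2$. Moving $\pa_\rho\we\phi_2$ past the last $k_1-i$ real coordinates of $x$ gives
\[
\chi=(-1)^{k_2+(k_2+1)(k_1-i)}\,\chi_1\we\pa_\rho\we\phi_2.
\]
The affine group acts on $x$, rescales $\rho$ and fixes $y$. Divide by it using~\eqref{eq:phi}. Since $k+k_1+k_2$ is odd and $\nu=-\pa_\rho$, we obtain
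\[
\phi=(-1)^{(k_2+1)(k_1-i)}\,\phi_1\we\nu\we\phi_2.
\]
Moving $\nu$ to the front adds $k_1$ to the exponent.
\end{proof}

\subsection{Orientors on moduli spaces}
Recall from~\cite{Sol} that $\fp$ consists of an oriented bundle $V$ on the $3$-skeleton of a triangulation of $(X,L)$, and a $Pin^\pm$ structure on $T^vL\oplus V$ over the $3$-skeleton of $L$. After adding trivial summands, $V$ has rank $b\geq3$. Given a map $u$ of a disk to $(X,L)$, homotope it into the skeleton and trivialize the oriented bundle $u^*V$. This gives a $Pin^\pm$ structure on the boundary condition of
\[
(E,F)=(u^*T^vX\oplus\C^b,\ u^*T^vL\oplus\R^b).
\]
The same procedure applies to a path of maps, including the smoothing of a node, because its total domain is contractible and three dimensional. So the structure is well defined up to isomorphism and extends over such paths. We apply Section~\ref{sec:linear} to $D=D_u\oplus\bar\pa$, where $D_u$ is the linearized operator.

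Consider a stable map whose domain is a single disk. Since $D_u$ is onto and $evb_0$ is a submersion, $D^0$ is onto. In particular, $\mu=\dim N\geq0$. The fiber of $evb_0$ lies over one point of $\Omega$, and its tangent space is $(N\oplus\R^k\oplus\C^l)/\fa$. An orientation $\fo$ of $T^vL$ at $u(z_0)$ orients $F_{z_0}$. Define an orientation $\kappa(\fo)$ of the fiber by
\begin{equation}\label{eq:kappa}
\lambda(\fo)\we\chi=(-1)^k\,\kappa(\fo)\we\fa.
\end{equation}
If the marked disk is itself stable, then $\kappa(\fo)=\lambda(\fo)\we\phi$ by~\eqref{eq:phi}.

\begin{definition}
Let $\fo_j$ be the counterclockwise transport of $\fo$ from $z_0$ to $z_j$. For integers $r_1,\dots,r_k$ with sum $r$, set
\begin{equation}\label{eq:Q}
Q^\beta_{k,l}\big(\fo_1^{r_1}\otimes\dots\otimes\fo_k^{r_k}\big)=\eps(\mu)\,(-1)^{\mu r}\,\kappa(\fo)\otimes\fo^{r-\mu},
\qquad \eps(\mu)=(-1)^{(1+\delta)\binom\mu2}.
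\end{equation}
\end{definition}

By Proposition~\ref{prop:linear}\ref{it:flip}, reversing $\fo$ multiplies both sides by $(-1)^r$, so the definition is independent of $\fo$. By Proposition~\ref{prop:linear}\ref{it:cont}, it gives a morphism of local systems on the locus of single disks. The other stable maps lie in the boundary or in strata of codimension at least two. Removing these from a connected chart leaves it connected, so the morphism extends uniquely to $\mM_{k+1,l}(\beta)$. It is an isomorphism on each summand. Its degree is $2-k-2l$, because the fibers of $evb_0$ have dimension $\mu+k+2l-2$.

\subsection{Gluing map signs}
The gluing construction of the boundary charts~\cite[Section 7.1]{FOOO} gives the following description.

\begin{fact}\label{fact:moduli}
Consider a stable map with two disk components, both stable as marked disks. Near it, the map from the fiber of $evb_0$ to $\mW_{k+1,l}$ that remembers only the domain is a submersion. The boundary of the fiber is the preimage of $\pa\mW_{k+1,l}$, and the vertical tangent bundle of the submersion is the bundle of kernels $N$ of Fact~\ref{fact:linear}.
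\end{fact}

\begin{lemma}\label{lem:kappa}
At a stable map with two disk components in the image of $\vartheta$, let $\fo'$ be the counterclockwise transport of $\fo$ from $z_0$ to the node. Then
\[
\pa\kappa(\fo)=(-1)^{\mu+i+ik_2+k_1(k_2+\mu_2)}\,\kappa_1(\fo)\we\kappa_2(\fo').
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:kappa}, adding an interior marked point to either disk wedges both sides with the complex orientation of the plane in which that point moves. So we may assume that both marked disks are stable. Fact~\ref{fact:moduli}, Proposition~\ref{prop:linear}\ref{it:glue} and Lemma~\ref{lem:disks} then give
\[
\pa\kappa(\fo)=(-1)^\mu\lambda(\fo)\we\pa\phi=(-1)^{\mu+i+ik_2+k_1k_2}\,\lambda_1(\fo)\we\lambda_2(\fo')\we\phi_1\we\phi_2.
\]
Exchanging the two middle factors costs $(-1)^{k_1\mu_2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
It remains to prove~\eqref{eq:main}. Both sides are morphisms of local systems, so it suffices to compare them on the dense locus of maps with two disk components. There~\eqref{eq:Q} holds by continuity, with transport along the path that goes around the second disk when it reaches the node. Take $a=\fo_1^{r_1}\otimes\dots\otimes\fo_k^{r_k}$ and put
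\[
\xi=\big(\kappa_1(\fo)\we\kappa_2(\fo')\big)\otimes\fo^{r-\mu}.
\]
By~\eqref{eq:bdry} and Lemma~\ref{lem:kappa}, the left side of~\eqref{eq:main} sends $a$ to
\begin{equation}\label{eq:left}
\eps(\mu)(-1)^{\mu r+\mu+k}\,\pa\kappa(\fo)\otimes\fo^{r-\mu}=\eps(\mu)(-1)^{\mu r+k+i+ik_2+k_1(k_2+\mu_2)}\,\xi.
\end{equation}

Write $r=R_1+R_2+R_3$, where $R_1,R_2,R_3$ are the sums of the exponents before, on and after the second disk. The composition on the right side of~\eqref{eq:main} collects $\eps(\mu_1)\eps(\mu_2)$ and five further signs, with the following exponents.
\begin{itemize}
\item The extension~\eqref{eq:ext} past the first $i-1$ inputs contributes $\mu_2R_1$.
\item Formula~\eqref{eq:Q} for the second disk, with orientation $\fo'$, contributes $\mu_2R_2$. It leaves $(\fo')^{R_2-\mu_2}$ as the $i$th input of the first disk.
\item For $j\geq i+k_2$, the orientation $\fo_j$ has been carried around the second disk. So it is $(-1)^{\mu_2}$ times the transport of $\fo$ along the first disk alone. This contributes $\mu_2R_3$.
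\item Formula~\eqref{eq:Q} for the first disk contributes $\mu_1(r-\mu_2)$.
\item The composition~\eqref{eq:comp} contributes $k_1(k_2+\mu_2)$.
\end{itemize}
So the composition sends $a$ to
\begin{equation}\label{eq:right}
\eps(\mu_1)\eps(\mu_2)(-1)^{\mu r+\mu_1\mu_2+k_1(k_2+\mu_2)}\,\xi.
\end{equation}
Finally, $\binom\mu2=\binom{\mu_1}2+\binom{\mu_2}2+\mu_1\mu_2$, so $\eps(\mu)=(-1)^{(1+\delta)\mu_1\mu_2}\eps(\mu_1)\eps(\mu_2)$. Therefore~\eqref{eq:left} is $(-1)^{i+ik_2+k+\delta\mu_1\mu_2}$ times~\eqref{eq:right}.\qed

\section{Comparison of normalizations}\label{sec:comparison}

Twisting a holomorphic pair $(E',F')$ of rank one by an interior point $w$ gives a pair $(E'(-w),F')$ of index $\mu-2$.

\begin{lemma}\label{lem:twist}
For $\mu\geq2$, the exact sequence
\begin{equation}\label{eq:twist}
0\to N(E'(-w))\to N(E')\to E'_w\to0
\end{equation}
respects the orientations given by~\eqref{eq:eval} and the complex orientation of $E'_w$.
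\end{lemma}

\begin{proof}
Use the polynomial model, with $F'$ oriented by the constant $1$ and with $w=\sqrt{-1}$. By Vandermonde's formula, $N(E')$ is oriented by $1,x,\dots,x^{\mu-1}$. Likewise, the subspace is oriented by $q,qx,\dots,qx^{\mu-3}$, where $q=x^2+1$. The basis $1,x,q,\dots,qx^{\mu-3}$ is unitriangular with respect to the monomials, and $1,x$ map to $1,\sqrt{-1}$.
\end{proof}

\begin{remark}
The sequence~\eqref{eq:twist} is exact for every $\mu$ if $N$ is replaced by $N_W$, with $W$ large and supported away from $w$. So a pair of negative index can be oriented by twisting it up at enough interior points, and by Lemma~\ref{lem:twist} their number does not matter. Twisting away from the node commutes with~\eqref{eq:ses} and with smoothing. Hence Proposition~\ref{prop:linear} holds for all Maslov indices, as one would need when using virtual techniques.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prp:comparison}]
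We first compare the orientations of $\mW_{k+1,l}$. In~\cite{KS} they are characterized as positive in dimension zero and compatible with the maps $Fi$ and $Fb$ that forget the last interior and boundary point. By~\eqref{eq:phi}, our $\phi$ has these properties when the fibers of $Fi$ have the complex orientation and those of $Fb$ have the orientation $-\pa_{z_{k+1}}$. This reading of the sign for $Fb$ is forced: the boundary formula used in~\cite[Section 5.6]{KS} is that of Lemma~\ref{lem:disks}, and the opposite reading would negate it.

Define $\sigma(\fo)$ by requiring $\sigma(\fo)\we\fo$ to be Solomon's orientation of $\ker D$, where $F$ is oriented by $\fo$ if $\mu$ is even. Written out by the rules of Section~\ref{sec:orientors}, the construction of~\cite[Sections 5.3 and 6.2]{KS} applied to Solomon's orientation is formula~\eqref{eq:Q} with $\sigma(\fo)$ in place of $\eps(\mu)\lambda(\fo)$. So we must show that $\sigma(\fo)=(-1)^{\delta\binom\mu2}\lambda(\fo)$.

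We recall from~\cite[Section 2]{Sol} that Solomon's orientation is invariant under isomorphisms, continuous in families, and reversed by changing the $Pin$ structure on the circle. It is defined by pinching off a sphere, which gets the complex orientation, so that the remaining disk carries a fixed model of index $0$ or $-1$. The model of index $0$ is trivial and is oriented by evaluation. The $Pin$ structure on the other model is a free choice. By construction, the orientation is compatible with adding trivial summands. It also respects~\eqref{eq:twist}, since $w$ can be placed on the sphere, where the sequence is complex linear.

Adapted frames show that any two problems of the same rank and index are isomorphic after deforming $D$. Hence $\sigma(\fo)=\eta_\mu\lambda(\fo)$ for signs $\eta_\mu$, and $\eta_0=1$. We make the free choice so that $\eta_1=1$. (The other choice multiplies $Q^\beta_{k,l}$ by $(-1)^\mu$, which does not affect~\eqref{eq:main}.) Replacing $E'$ by $E'(-w)$ leaves $F$, $P$ and $\tau$ unchanged, and $e^\mu=(-1)^\delta e^{\mu-2}$. So the frame remains adapted if $\delta=0$, and is adapted to the other $Pin$ structure if $\delta=1$. By Lemma~\ref{lem:twist}, $\eta_\mu=(-1)^\delta\eta_{\mu-2}$. Thus $\eta_\mu=(-1)^{\delta\binom\mu2}$.
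\end{proof}

\section{Further properties}\label{sec:further}

We finish by checking that the orientors~\eqref{eq:Q} have the other properties listed in the introduction of~\cite{KS}. Let $m$ be the product of $\mR$, and let $\mathbb E$ be the pushforward of $\mR$ to $\Omega$. Write $[\fo^r]\in\mathbb E$ for the extension of $\fo^r$ over the fiber of $L$ if it exists, and $[\fo^r]=0$ otherwise. The orientor $O$ of $L\to\Omega$, of degree $1-n$, is given by $O(\fo^r)=\fo\otimes[\fo^{r-1}]$. Let $O_{odd}$ equal $O$ for odd $r$ and zero for even $r$.

Let $c$ transport the last input counterclockwise from $z_{k+1}$ to $z_0$. Let $T$ be the orientor over the relabeling $(z_0,\dots,z_k)\mapsto(z_1,\dots,z_k,z_0)$ that moves the first factor of $evb_1^*\mR\otimes\dots\otimes evb_k^*\mR\otimes evb_0^*\mR$ to the end, with the Koszul sign. Orient $Fi$ and $Fb$ as in Section~\ref{sec:comparison}.

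\begin{proposition}\leavevmode
\begin{enumerate}
\item\label{it:zero} $Q^0_{2,0}$ and $Q^0_{0,1}$ are the product and the unit of $\mR$.
\item\label{it:forget} $Q^\beta_{k,l+1}=Fi^\diamond Q^\beta_{k,l}$ and $Q^\beta_{k+1,l}=m\bu(Fb^\diamond Q^\beta_{k,l})^{\mR}\bu c$.
\item\label{it:cyclic} The orientor $Z=O_{odd}\bu m\bu(Q^\beta_{k,l})^{\mR}$ satisfies $Z\bu T=(-1)^kZ$.
\item\label{it:minus} There are orientors $Q^\beta_{-1,l}$ of $\mM_{0,l}(\beta)\to\Omega$, from $\A$ to $\mathbb E$, compatible with $Fi$, such that
\[
\vartheta^\diamond\big(\pa Q^\beta_{-1,l}\big)=-O\bu m\bu\big(Q^{\beta_1}_{0,I_1}\big)^{\mR}\bu(p_2/evb_0)^\diamond Q^{\beta_2}_{0,I_2}.
\]
Here $\vartheta$ joins the zeroth points of the two disks.
\item\label{it:base} All these orientors commute with base change along maps $\Omega'\to\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
On a constant disk a constant frame is adapted, so $\lambda=+1$. Since $\phi=+1$ in dimension zero, \ref{it:zero} follows. By~\eqref{eq:kappa}, a new interior point wedges $\kappa$ with the complex orientation, and a new last boundary point replaces $\kappa$ by $-\kappa\we\pa_{z_{k+1}}$. Together with $c(\fo_{k+1})=(-1)^\mu\fo$, this gives~\ref{it:forget}.

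For the next two parts, orient $\ker D_u$ by $\hat\lambda(\fo)=\fo\we\lambda(\fo)$. By Proposition~\ref{prop:linear}\ref{it:cont}, this orientation does not change when the base point slides along the boundary, carrying $\fo$ with it.

In~\ref{it:cyclic} we may assume that $k\geq1$ and, after adding interior points, that the marked disk is stable. On $a=\fo_1^{r_1}\otimes\dots\otimes\fo_k^{r_k}\otimes\fo^{r_0}$, both sides vanish unless $r+r_0\equiv\mu+1\pmod2$. In that case $\mu r\equiv\mu r_0$, so
\[
Z(a)=\pm(-1)^{\mu r_0}\big(\hat\lambda(\fo)\we\phi\big)\otimes[\fo^{r+r_0-\mu-1}].
\]
The first sign depends only on $n,k,\mu$, and the last factor is an even power. The Koszul sign of $T$ has exponent $r_1(r+r_0-r_1)\equiv\mu r_1$. Evaluate $Z$ on the relabeled disk using $\fo_1$. The last input now contributes $\mu r_1$. The transport of $\fo_1$ to $z_0$ is $(-1)^\mu\fo$, which contributes $\mu r_0$. The orientation $\hat\lambda$ is unchanged, and permuting the $k+1$ circles cyclically multiplies $\phi$ by $(-1)^k$. This proves~\ref{it:cyclic}.

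For~\ref{it:minus}, choose any base point on the boundary. Orient the fiber of $\mM_{0,l}(\beta)\to\Omega$ by $\hat\kappa(\fo)$, where $\hat\kappa(\fo)\we\fg$ is the product of $\hat\lambda(\fo)$ and the orientation of $\C^l$. Put
\[
Q^\beta_{-1,l}(1)=\eps(\mu)(-1)^{(n+1)\mu}\,\hat\kappa(\fo)\otimes[\fo^{-\mu-1}].
\]
This is independent of $\fo$ and the base point, and is compatible with $Fi$. So we may again assume that the marked disks are stable, and then $\hat\kappa=\hat\lambda\we\phi$. If $\mu_1,\mu_2$ are both odd, then $[\fo^{-\mu-1}]=0$ and both sides vanish. Otherwise $\eps(\mu)=\eps(\mu_1)\eps(\mu_2)$.

Inserting a new zeroth point replaces $\phi$ by $\pa_{z_0}\we\phi$. So Lemma~\ref{lem:disks} with $k_1=i=1$ and $k_2=0$ gives $\pa\phi_{0,l}=\phi_{1,I_1}\we\phi_{1,I_2}$, where both factors have even dimension. Apply Proposition~\ref{prop:linear}\ref{it:glue} and slide the base point to the node to obtain
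\[
\pa\hat\kappa(\fo)=(-1)^{n+\mu}\,\fo\we\kappa_1(\fo)\we\kappa_2(\fo).
\]
The sign in~\eqref{eq:bdry} is $(-1)^{n+\mu+1}$, and composition with $O$ has Koszul sign $(-1)^{(n+1)\mu}$. This proves~\ref{it:minus}.

Finally, the formulas depend only on the marked disk and its $Pin$ boundary problem, which base change preserves. This proves~\ref{it:base}.
\end{proof}

\end{document}
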